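\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{corIntr}[thmIntr]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\sHom{\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bl}{Bl}

\title[Hyperelliptic curves on $K3$ surfaces without wall-crossing]{Hyperelliptic curves on $K3$ surfaces\\ without wall-crossing}
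\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moretti proved that the Hilbert square of a complex $K3$ surface $X$ of Picard rank one contains a rational surface whose incidence correspondence dominates $X$. His proof uses the minimal model program for $X^{[2]}$. We give a direct proof within Mukai's theory of vector bundles, in which a slope inequality for the least solution of a Pell equation takes the place of hyper-K\"ahler birational geometry.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a simpler proof of the main theorem of \cite{moretti}.

\begin{thmIntr}[Moretti]\label{main}
Let $X$ be a complex projective $K3$ surface of Picard rank one. The Hilbert square $X^{[2]}$ contains a rational surface $P$ such that the universal subscheme over $P$ dominates $X$.
\end{thmIntr}

The theorem provides a double cover of the plane that dominates $X$, and Moretti draws from it the following two consequences.

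\begin{corIntr}[Moretti]\label{cor}
Any number of general points of $X$ lie on an irreducible curve with hyperelliptic normalization. If $X$ is defined over a number field, then over some finite extension the points of degree at most two are Zariski dense.
\end{corIntr}

Write $\Pic(X)=\bZ L$, with $L$ ample and $L^2=2d$. The proof in \cite{moretti} starts from the description of the movable cone of $X^{[2]}$ by Bayer and Macr\`i \cite{BM}, which rests on wall-crossing for Bridgeland stability conditions. It also needs the structure of the divisorial contractions, flops and Lagrangian fibrations of $X^{[2]}$. We use none of these results, nor the symplectic form on $X^{[2]}$. The standard facts on $K3$ surfaces that we do use are listed in \S\ref{lattice}; the only further input of note is the irreducibility of compactified Jacobians.

The argument runs as follows. If $d\geq3$ is not a square, take the least solution of
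\[
0<n^2-4dc^2\leq5 .
\]
It determines the Chern classes of stable bundles $E$ and $F$ of consecutive ranks. The main point is that, by minimality, \emph{every} nonzero map $E\to F$ is injective, with cokernel the ideal of a subscheme of length two. A net of such maps then gives the surface $P$. If there is no net, the bundles $F$ form a $K3$ surface $S$, each of them receives a pencil of maps, and we let $F$ run along a rational curve in $S$. If $d=k^2\geq4$, the determinant of a $k\times k$ matrix attaches to each point of $X^{[2]}$ a curve of genus two on a $K3$ surface $S$, and $P$ lies over a rational one.

The surfaces we obtain are of the kinds found in \cite{moretti}. The division into two cases and the idea of using a rational curve on a second $K3$ surface come from there. So do the pencils of maps $E\to F$, which appear in \cite[\S3]{moretti} for very general $X$ in two series of degrees, both with $c=1$; see also \cite[\S7]{FKP}. Our Pell equations are the ones that govern the walls in \cite{HT} and \cite[\S13]{BM}. In the square case we follow the construction of Markushevich \cite{markushevich} and Sawon \cite{sawon}, and the divisibility of ranks that we exploit occurs in an argument of Yoshioka \cite[\S5]{sawon}. What is contributed here is the direct proof of Proposition~\ref{key} and of Lemmas~\ref{pencils} and~\ref{square}, and the proof of dominance in \S\ref{proofnonsquare}.

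Section~\ref{sheaves} constructs the bundles, and Section~\ref{proof} proves Theorem~\ref{main}. Section~\ref{applications} lists examples and recalls how Corollary~\ref{cor} follows.

\section{Vector bundles and the Hilbert square}\label{sheaves}

\subsection{The Mukai lattice}\label{lattice}
A sheaf $G$ on $X$ has Mukai vector $v(G)=(r,-cL,s)$, where $r=\rk G$, $-cL=c_1(G)$ and $r+s=\chi(G)$. We put $\deg G=-c$ and $\mu(G)=-c/r$. The Mukai pairing is $\langle v(G),v(G')\rangle=-\chi(G,G')$, and $v(G)^2=2(dc^2-rs)$. A $\mu$-stable sheaf is simple, so by Serre duality it satisfies
\begin{equation}\label{mukai}
v(G)^2\geq-2,\qquad\text{that is,}\qquad rs\leq dc^2+1 .
\end{equation}
Applied to $G^{\vee\vee}$, this shows that a $\mu$-stable sheaf with $r\geq2$ and $v(G)^2\leq0$ is locally free. The torsion-free sheaves with Mukai vector $(1,0,-1)$ are the ideals $\cI_Z$ with $Z\in X^{[2]}$.

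Let $v$ be a primitive Mukai vector of positive rank, and let $M(v)$ be the projective moduli space of Gieseker semistable sheaves. We use the following facts.
\begin{enumerate}
\item[(a)] If $v^2\in\{-2,0\}$, then $M(v)$ is nonempty \cite{kuleshov,mukai}; see \cite[Ch.~10]{huybrechts}.
\item[(b)] Suppose that $v^2=0$ and that $S=M(v)$ consists of $\mu$-stable bundles. Then $S$ is a $K3$ surface of Picard rank one \cite[Thms.~1.4 and 1.5]{mukai}. There is a universal bundle $\cF$ on $S\times X$, twisted by a Brauer class of $S$, and
\[
\Psi(G)=R\operatorname{pr}_{S*}\sHom(\cF,\operatorname{pr}_X^*G)
\]
is an equivalence from $D^b(X)$ to the corresponding derived category of twisted sheaves on $S$ \cite[Thm.~1.2]{caldararu}. The twist is trivial if some Mukai vector has pairing $\pm1$ with $v$ \cite[App.~2]{mukai}.
\item[(c)] The ample generator of a $K3$ surface of Picard rank one is the class of an integral rational curve (Bogomolov--Mumford; see \cite[Ch.~13, Thm.~1.1]{huybrechts}).
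\end{enumerate}
In (b), the derived fibre of $\Psi(G)$ at $F\in S$ is $R\Hom(F,G)$. Twisted sheaves are ordinary sheaves locally on $S$, so base change applies to them as usual. The determinant of a map between bundles with the same rank and twist is a section of an ordinary line bundle.

\subsection{The non-square case: a pair of bundles}\label{nonsquare}
Let $d\geq3$ be a non-square. Choose positive integers $n,c$, with $c$ as small as possible, such that
\[
0<\Delta:=n^2-4dc^2\leq5 .
\]
They exist, since a solution of $x^2-dy^2=1$ gives $(n,c)=(2x,y)$. We have $n>2c\sqrt d$, whereas by minimality, for all integers $n',c'$,
\begin{equation}\label{minimal}
0<c'<c\quad\text{and}\quad n'^2-4dc'^2\leq5\qquad\Longrightarrow\qquad n'<2c'\sqrt d .
\end{equation}
Write $n=2r+\epsilon$ with $\epsilon\in\{0,1\}$. Then $r\geq2$, because $n^2>12$. Set
\[
v_E=(r,\,-cL,\,r+\epsilon),\qquad v_F=v_E+(1,0,-1).
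\]
As $\Delta$ is a square modulo $4$, there are three possibilities:
\begin{equation}\label{table}
\begin{array}{c|ccc}
\Delta & v_E^2 & v_F^2 & -\langle v_E,v_F\rangle\\ \hline
5 & -2 & -2 & 3\\
4 & -2 & 0 & 2\\
1 & 0 & 0 & 1
\end{array}
\end{equation}
Both vectors are primitive. This is clear from the table except for $v_F=(r+1,-cL,r-1)$ when $\Delta=4$, and there $c$ is odd, since otherwise $(n/2,c/2)$ would be a smaller solution.

\begin{lem}\label{indecomposable}
Neither $v_E$ nor $v_F$ is a sum of two or more Mukai vectors of $\mu$-stable sheaves with slopes in $[-c/r,0)$.
\end{lem}

\begin{proof}
Let $(r_i,-c_iL,s_i)$ be the terms of such a sum. Then $0<c_i<c$ and $r_i\geq rc_i/c$, so
\[
2r_i+\epsilon\geq nc_i/c>2c_i\sqrt d .
\]
By \eqref{minimal} we get $(2r_i+\epsilon)^2-4dc_i^2>5$, hence $r_i(r_i+\epsilon)>dc_i^2+1\geq r_is_i$ by \eqref{mukai}. Thus $r_i-s_i\geq1-\epsilon$ for every $i$. There are at least two of these integers, and their sum is at most $2-\epsilon$, so each is $0$ or $1$. Using \eqref{mukai} again,
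\[
(r_i+s_i)^2-4dc_i^2=(r_i-s_i)^2+4(r_is_i-dc_i^2)\leq5 .
\]
Now \eqref{minimal} gives $r_i+s_i<2c_i\sqrt d$. Summing over $i$ yields $n<2c\sqrt d$, a contradiction.
\end{proof}

The spaces $M(v_E)$ and $M(v_F)$ are nonempty by (a). By Lemma~\ref{indecomposable}, applied to a Jordan--H\"older filtration for $\mu$, their members are $\mu$-stable, and hence locally free.

\begin{prop}\label{key}
Let $E\in M(v_E)$ and $F\in M(v_F)$. Every nonzero map $\sigma\colon E\to F$ fits into an exact sequence
\[
0\longrightarrow E\xrightarrow{\ \sigma\ }F\longrightarrow\cI_{Z_\sigma}\longrightarrow0,\qquad Z_\sigma\in X^{[2]}.
\]
\end{prop}

\begin{proof}
Let $A\subset F$ be the saturation of $\sigma(E)$, and let $Q=F/A$, a nonzero torsion-free sheaf. Every nonzero torsion-free quotient of $A$ receives a nonzero map from $E$, so $\mu_{\min}(A)\geq-c/r$. Also $\mu_{\min}(Q)\geq\mu(F)>-c/r$.

Suppose that $\deg Q<0$. Refine the Harder--Narasimhan filtration of $Q$ to one with $\mu$-stable factors, and let $Q\to B$ be the last quotient. Then $\mu(B)\in[-c/r,0)$. The kernel $K$ of $F\to B$ is an iterated extension of $A$ and the other factors of $Q$, so $\mu_{\min}(K)\geq-c/r$. Moreover $\mu_{\max}(K)\leq\mu(F)<0$. Thus $B$ and the $\mu$-stable factors of $K$ contradict Lemma~\ref{indecomposable}.

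Hence $\deg Q\geq0$, and
\[
-c\ \geq\ \deg A\ \geq\ -\frac cr\rk A\ \geq\ -c .
\]
So $A$ has the same rank and degree as $E$. Therefore $\sigma$ is injective and $A/\sigma(E)$ has finite length. As $E$ is locally free and $A$ is torsion-free, $A=\sigma(E)$. The cokernel of $\sigma$ is thus torsion-free, and its Mukai vector is $(1,0,-1)$.
\end{proof}

Stability gives $\Ext^2(E,F)=\Hom(F,E)^\vee=0$, so $\hom(E,F)$ is at least the number in the last column of \eqref{table}.

\begin{lem}\label{pencils}
Suppose that $\hom(E,F)\leq2$ for all $E\in M(v_E)$ and $F\in M(v_F)$. Then $S=M(v_F)$ is a $K3$ surface, and there is a bundle $\cE$ on $S\times X$ such that $\cE_s\in M(v_E)$ and $\hom(\cE_s,\cF_s)=2$ for all $s\in S$.
\end{lem}

\begin{proof}
We have $\Delta\neq5$, so (b) applies to $v_F$. If some $E$ has $\hom(E,F)=2$ for all $F$, as is automatic when $\Delta=4$, we take the constant family. Otherwise $\Delta=1$, both moduli spaces are $K3$ surfaces with untwisted universal bundles, and each $E$ satisfies $\hom(E,F)=1$ and $\Ext^1(F,E)=0$ for general $F$.

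Fix $E$. Locally $\Psi(E)$ is a generically injective map of vector bundles in degrees $1$ and $2$. Hence $\cB=\Psi(E)[2]$ is a sheaf of rank one with no nonzero subsheaf of finite length, and its fibre at $F$ is $\Ext^2(F,E)=\Hom(E,F)^\vee$. Since $\Psi$ is an equivalence, $\cB$ is simple and $v(\cB)^2=0$.

Suppose that the torsion subsheaf $\cB'$ is nonzero, and put $\cB''=\cB/\cB'$. Then $v(\cB')^2=c_1(\cB')^2>0$, as $S$ has Picard rank one, and $v(\cB'')^2\geq-2$. We have $\Hom(\cB',\cB'')=0$, and simplicity of $\cB$ gives $\Hom(\cB'',\cB')=0$ and $\Ext^1(\cB'',\cB')\neq0$. Thus $\langle v(\cB'),v(\cB'')\rangle\geq1$ and $v(\cB)^2>0$, which is false.

So $\cB$ is torsion-free of rank one with $v(\cB)^2=0$. It is therefore the ideal of a point $q(E)\in S$ tensored with a line bundle, which depends only on $v_E$. It follows that $q(E)$ determines $E$, and that $\hom(E,F)=2$ exactly for $F=q(E)$. The reduced closed subscheme $\{\hom(E,F)\geq2\}$ of $M(v_E)\times S$ thus projects bijectively to the first factor and injectively to the second. By Zariski's main theorem it is the graph of an isomorphism, and we take for $\cE$ the universal bundle of $M(v_E)\simeq S$.
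\end{proof}

\subsection{The square case: curves of genus two}\label{squaresetup}
Let $d=k^2$ with $k\geq2$, and put $w=(k,-L,k)$, so that $w^2=0$. Rank and degree being coprime, the members of $S=M(w)$ are $\mu$-stable, hence locally free, and (a) and (b) apply. The rank of $\Psi(G)$ is $-\langle w,v(G)\rangle$, which is always a multiple of $k$. Since $\Psi$ is essentially surjective, \emph{every twisted sheaf in its target has rank divisible by $k$}.

\begin{lem}\label{square}
The ample generator $H$ of $\Pic(S)$ has $H^2=2$. For every $Z\in X^{[2]}$, the map $\Psi(\cO_X)\to\Psi(\cO_Z)$ is an injection of twisted bundles of rank $2k$. Its determinant defines an integral curve $C_Z\in|H|$, and its cokernel $\cN_Z=\Psi(\cI_Z)[1]$ is torsion-free of rank one on $C_Z$.
\end{lem}

\begin{proof}
Let $x\in X$ and $F\in S$. We first show that every extension $0\to F\to G\to\cI_x\to0$ splits. As $v(G)^2=-2k<-2$, the sheaf $G$ is not $\mu$-stable. Since $\deg G=-1$, it has a nonzero subsheaf $A$ with $\deg A\geq0$. Nonzero subsheaves of $F$ have negative degree, so $A$ embeds in $\cI_x$ with finite colength. The extension class then comes from $\Ext^1(\cI_x/A,F)$, which vanishes because $F$ is locally free.

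Thus $\Ext^1(F,\cI_x)=0$ by Serre duality, and $\Ext^2(F,\cI_x)=0$ by stability. So $\Psi(\cI_x)$ is a twisted bundle of rank $\chi(F,\cI_x)=k$, as is $\Psi(\cO_x)$. Consequently $\Psi(\cO_X)$ and $\Psi(\cO_Z)$ are twisted bundles of rank $2k$.

Choose an exact sequence $0\to\cI_Z\to\cI_x\to\cO_y\to0$, where possibly $y=x$. The map $\Psi(\cI_x)\to\Psi(\cO_y)$ is nonzero because $\Psi$ is faithful. The rank of its image is a positive multiple of $k$, so it is injective. Hence $\cN_Z$ is a nonzero sheaf, $\Psi(\cO_X)\to\Psi(\cO_Z)$ is injective, and its cokernel $\cN_Z$ is a pure sheaf on the divisor $C_Z$, with $c_1(\cN_Z)=C_Z$. By Riemann--Roch,
\[
C_Z^2=-\chi(\cN_Z,\cN_Z)=-\chi(\cI_Z,\cI_Z)=2 .
\]
Therefore $C_Z$ generates $\Pic(S)$. In particular it is integral, and $\cN_Z$ has rank one on it.
\end{proof}

\section{Proof of the main theorem}\label{proof}

It suffices to find a morphism from a projective rational surface to $X^{[2]}$ such that the corresponding subschemes cover a dense subset of $X$. The image is then a surface, and it is rational by Castelnuovo's theorem.

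\subsection{The non-square case}\label{proofnonsquare}
Let $d\geq3$ and keep the notation of \S\ref{nonsquare}. Suppose first that some $\Hom(E,F)$ contains a subspace $V$ of dimension three. By Proposition~\ref{key}, $\sigma\mapsto Z_\sigma$ is a morphism $\bP(V)\to X^{[2]}$. For any $x\in X$, the non-injective maps between the fibres of $E$ and $F$ at $x$ form a cone of codimension two. So some nonzero $\sigma\in V$ drops rank at $x$. Then $x\in Z_\sigma$, and we are done.

Otherwise Lemma~\ref{pencils} applies. Let $\pi\colon T\to S$ be the projectivization of the twisted rank two bundle $\operatorname{pr}_{S*}\sHom(\cE,\cF)$, with fibres $T_s=\bP\Hom(\cE_s,\cF_s)$. Let $C\subset S$ be a rational curve. The surface $\pi^{-1}(C)$ is rational by Tsen's theorem. By Proposition~\ref{key}, the tautological map on $T\times X$ is injective over each point of $T$, and its cokernel is a flat family of ideal sheaves. So we have an exact sequence
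\begin{equation}\label{universal}
0\longrightarrow\pi^*\cE\otimes\cO_T(-1)\longrightarrow\pi^*\cF\longrightarrow\cI_{\cZ}\otimes\cM\longrightarrow0,
\end{equation}
where $\cZ\subset T\times X$ defines a morphism $T\to X^{[2]}$, $t\mapsto Z_t$, and $\cM$ is a twisted line bundle on $T$, of degree $r$ on the fibres of $\pi$. We claim that the $Z_t$ with $t\in\pi^{-1}(C)$ cover $X$.

For $x\in X$ put $\cF^x=\cF|_{S\times\{x\}}$. Restricting the map $\pi^*\cF\to\cM$ to $T\times\{x\}$ and pushing forward, we get a map of twisted bundles of rank $r+1$ on $S$,
\[
\varphi_x\colon\cF^x\longrightarrow\pi_*\cM,
\]
whose target does not depend on $x$. Suppose that $x$ lies in no $Z_t$ with $t\in\pi^{-1}(C)$. Then for $s\in C$ the sequence \eqref{universal} restricts on $T_s\times\{x\}\simeq\bP^1$ to an exact sequence
\[
0\longrightarrow\cO(-1)^{\oplus r}\longrightarrow\cO^{\oplus(r+1)}\longrightarrow\cO(r)\longrightarrow0 .
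\]
Taking cohomology shows that $\varphi_x$ is an isomorphism at $s$. So $\det\varphi_x$ has no zero on $C$. Since $C$ is ample, it has no zero at all, and $\cF^x\simeq\pi_*\cM$. But $\cF^x$ is dual to $\Psi(\cO_x)$, so it determines $x$. Hence at most one point of $X$ is not covered. The covered set is closed, and the claim follows.

\subsection{The square case}
Let $d=k^2$ with $k\geq2$, and keep the notation of \S\ref{squaresetup}. At $F\in S$, the map of Lemma~\ref{square} is the evaluation $H^0(F^\vee)\to H^0(F^\vee|_Z)$. Its determinant cuts out a divisor in $X^{[2]}\times S$ with fibres $C_Z$, so we obtain a morphism
\[
f\colon X^{[2]}\longrightarrow|H|\simeq\bP^2,\qquad Z\longmapsto C_Z .
\]
For any fixed $F$, the line bundle $f^*\cO(1)$ is the determinant of the bundle with fibres $H^0(F^\vee|_Z)$.

The subschemes containing a point $x$ form a copy of $\Bl_xX$; let $e$ be its exceptional curve. On this surface, evaluation at $x$ maps the bundle just considered onto a trivial bundle, with kernel $F^\vee(-e)$. Hence $f^*\cO(1)$ restricts to $L-ke$. As $(L-ke)^2=k^2>0$, the surface $\Bl_xX$ maps onto $|H|$. In other words, the subschemes in each fibre of $f$ cover $X$.

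Take a rational curve $C\in|H|$, and an irreducible component $P$ of $f^{-1}(C)_{\mathrm{red}}$ whose subschemes cover $X$. Then $\dim P\geq2$. Brauer classes vanish on complex curves, so we may trivialize the twist on $C$. The sheaves $\cN_Z$, for $Z\in P$, then form a flat family of torsion-free sheaves of rank one on $C$. They define a morphism from $P$ to a compactified Jacobian of $C$, which is injective because $\Psi$ is an equivalence. The curve $C$ is integral of arithmetic genus two and lies on a smooth surface, so its compactified Jacobian is an irreducible surface, birational to $\Pic^0(C)$ \cite{AIK}. As $C$ is rational, $\Pic^0(C)$ is a product of additive and multiplicative groups. Thus $P$ is a rational surface.

\subsection{Degrees two and four}
These cases are classical; see \cite[\S\S2.2 and 3]{moretti}, and \cite[Ch.~2]{huybrechts} for the projective models. If $d=1$, then $X$ is a finite double cover of $\bP^2$, and its fibres give the required morphism $\bP^2\to X^{[2]}$.

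If $d=2$, then $X\subset\bP^3$ is a smooth quartic without lines. Let $C\subset X$ be a rational curve. A line tangent to $X$ at $p\in C$ meets $X$ in $2p+Z$, and this defines a morphism from the rational surface $\bP(T_X|_C)$ to $X^{[2]}$. For $x\in X\smallsetminus C$, the polar cubic of $x$ meets $C$ in some point $p$. The line $\overline{px}$ is then tangent to $X$ at $p$, and its residual subscheme contains $x$. This completes the proof of Theorem~\ref{main}.\qed

\section{Examples and applications}\label{applications}

For the first non-square values of $d$, the data of \S\ref{nonsquare} are as follows.
\[
\begin{array}{c|cccc}
d & (n,c) & \Delta & v_E & v_F\\ \hline
3 & (4,1) & 4 & (2,-L,2) & (3,-L,1)\\
5 & (5,1) & 5 & (2,-L,3) & (3,-L,2)\\
6 & (5,1) & 1 & (2,-L,3) & (3,-L,2)\\
7 & (16,3) & 4 & (8,-3L,8) & (9,-3L,7)\\
8 & (6,1) & 4 & (3,-L,3) & (4,-L,2)\\
10 & (19,3) & 1 & (9,-3L,10) & (10,-3L,9)
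\end{array}
\]
For completeness we deduce the corollary, essentially as in \cite[\S4]{moretti}; compare \cite[Thm.~C]{CLM}.

\begin{proof}[Proof of Corollary~\ref{cor}]
A component of the universal subscheme over $P$ that dominates $X$ has degree two over $P$, because $X$ is not unirational. After shrinking it we have an irreducible \'etale double cover $Y\to U$ of an open set $U\subset\mathbb A^2$, and a dominant quasi-finite morphism $Y\to X$.

Take finitely many points in the image of $Y$. The rational curves on $X$ are countable, and the curves of geometric genus one form countably many families of dimension at most one. So after adding two very general points, we may assume that one of our points lies on no rational curve, and that no irreducible curve of geometric genus at most one contains them all. Lift the points to $Y$, and choose a polynomial map $\mathbb A^1\to\mathbb A^2$ through their images in $U$. The pullback of $Y$ is a double cover of a rational curve, and its image in $X$ contains all the points. It cannot split into two rational curves, so it is irreducible. Its image has gonality at most two and geometric genus at least two, as required.

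If $X$ is defined over a number field, spread out the diagram $U\leftarrow Y\to X$ over a finitely generated $\overline{\mathbb Q}$-algebra, and specialize at a general closed point. This gives a diagram with the same properties over a number field $K$. The points of $Y$ above $U(K)$ are dense and have degree at most two, and the same holds for their images in $X$.
\end{proof}

\end{document}
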